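\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,bbm,enumitem}
\theoremstyle{plain}
\newtheorem{introtheorem}{Theorem}
\newtheorem*{conjecture*}{Conjecture}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{remark*}{Remark}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\triv}{\mathbbm{1}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{The generalized Foulkes conjecture in large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper proves that, for each $a$, Vessenes's generalization of Foulkes' conjecture has at most finitely many exceptions. Namely, if $b$ is large enough in terms of $a$, and $ab=cd$ with $c,d\geq a$, then $S^a(S^bV)$ is isomorphic to a $GL(V)$-submodule of $S^c(S^dV)$. The case $d=a$ is a theorem of Brion. In particular, the conjectures of Bergeron and Zanello on differences of Gaussian binomial coefficients hold in the same range.

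For Young diagrams with a long first row, we compare multiplicities using tensor powers of a unital vector space, in which the exponent acts only as a cutoff. A dual construction treats almost rectangular diagrams. For the remaining diagrams we determine the order of magnitude of the plethysm coefficient, uniformly in the diagram.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $V$ be a finite-dimensional complex vector space. In \cite{F}, H.~O.~Foulkes conjectured that for $a\leq b$ the $GL(V)$-module $S^a(S^bV)$ embeds in $S^b(S^aV)$. The conjecture has been proved for small $a$ (see \cite{McK}, \cite{CIM}). M.~Brion proved it when $b$ is large in terms of $a$ \cite{B1}, and later gave an effective bound \cite{B2}.

In \cite{V}, R.~Vessenes proposed that $S^a(S^bV)$ should be compared with every factorization of $ab$.

\begin{conjecture*}[Vessenes]
If $ab=cd$ and $c,d\geq a$, then $S^a(S^bV)$ embeds in $S^c(S^dV)$.
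\end{conjecture*}

She proved the case $a=2$. For $\dim V=2$, the conjecture says that
\begin{equation}\label{eq:gauss}
\binom{c+d}{c}_q-\binom{a+b}{a}_q
\end{equation}
has non-negative and unimodal coefficients. Non-negativity was conjectured by F.~Bergeron (see \cite{Be}, \cite{Z}), and unimodality by F.~Zanello, who treated $a\leq3$ \cite{Z}. M.~Gangl, \'A.~Guti\'errez and M.~Szwej proved the two-dimensional case when $a$ divides $c$ or $d$ \cite{GGS}. In any dimension, multiplicities indexed by Young diagrams with few boxes below the first row are governed by the stability theorems of \cite{B1}, \cite{M}, \cite{BP}.

This paper extends Brion's theorem to the whole of Vessenes's conjecture. To our knowledge this was open, even for $\dim V=2$.

Brion's proof rests on a ring homomorphism, obtained by viewing a product $f$ of $a$ linear forms as a form of degree $a$. To reach forms of degree $d$, one would like to send $f$ to $f^{d/a}$. Maps of this kind are studied in \cite{AC}, but they exist only under divisibility assumptions.

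To get around this, we use a stability argument with a parallel in I.~Entova Aizenbud's work on Schur--Weyl duality in complex rank \cite{EA}, which develops a proposal of P.~Etingof \cite{E}. Given a vector space with a distinguished vector, she expands its tensor powers as one expands $(1+y)^t$. The exponent then becomes a parameter, and so does the length of the first row of a highest weight. We use this expansion to prove the classical Lemma \ref{lem:generators}, and both exponents in $S^e(S^nV)$ behave similarly. As long as the first row is long, $e$ and $n$ enter only as cutoffs, and can be changed with no regard to divisibility. Outside this range, and one range dual to it, we show that the multiplicities in $S^c(S^dV)$ win by a large margin.

\subsection{Summary of results}
Our main result is the following.

\begin{introtheorem}\label{thm:main}
For every $a\geq1$ there exists $b_0$ with the following property. If $b\geq b_0$, $ab=cd$ and $c,d\geq a$, then $S^a(S^bV)$ is isomorphic to a $GL(V)$-submodule of $S^c(S^dV)$, for every finite-dimensional $V$.
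\end{introtheorem}

For $\dim V=2$, the difference \eqref{eq:gauss} is then, up to a shift, the character of an $SL_2$-module whose weights all have the same parity. Its coefficients are therefore non-negative and unimodal for $b\geq b_0$.

\begin{remark*}
Theorem \ref{thm:main} does not settle the full conjecture. For each $a$ it leaves finitely many triples $(b,c,d)$ undecided, and we do not estimate $b_0$. Brion's theorem is an input to the proof.
\end{remark*}

Denote by $p_\lambda(e,n)$ the multiplicity of $S^\lambda V$ in $S^e(S^nV)$, and put
$$\Phi_e(\lambda):=(1+\lambda_1-\lambda_e)^{1-e}\prod_{1\leq i<j\leq e}(1+\lambda_i-\lambda_j).$$
The margin mentioned above comes from the next estimate.

\begin{introtheorem}\label{thm:growth}
Let $e>a\geq2$. There exist $C,\varepsilon>0$ such that
$$\varepsilon\,\Phi_e(\lambda)\leq p_\lambda(e,n)\leq e^{e}\,\Phi_e(\lambda)$$
for all $n$ and all diagrams $\lambda$ of size $en$ with at most $a$ rows, except that the lower bound may fail in the following cases:
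\begin{enumerate}[label=(\roman*)]
\item $\lambda_2<C$;
\item $e=a+1$ and $\lambda_1-\lambda_a<C$;
\item $e=4$ and $\lambda_1-\lambda_2+\lambda_3=2$.
\end{enumerate}
\end{introtheorem}

Along a fixed ray $\{k\lambda\}_{k\geq1}$, asymptotics of this kind go back to R.~Howe \cite{H}; see also \cite{KM}. We need uniformity in $\lambda$, since the differences $\lambda_i-\lambda_{i+1}$ may have unrelated orders of magnitude.

\subsection{Structure of the paper}
Section \ref{sec:notation} fixes notation, and Section \ref{sec:classical} recalls Brion's theorem. Sections \ref{sec:long} and \ref{sec:rect} compare multiplicities directly in the cases (i) and (ii). Theorem \ref{thm:growth} is proved in Section \ref{sec:growth}, and Theorem \ref{thm:main} in Section \ref{sec:proof}. Appendix \ref{app:four} contains the computations needed for $e=4$.

\section{Notation and definitions}\label{sec:notation}

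\subsection{Young diagrams}
Theorem \ref{thm:main} is clear for $a=1$, so we fix $a\geq2$. Only diagrams with at most $a$ rows occur in $S^a(S^bV)$, and $p_\lambda(e,n)$ does not depend on $V$ provided $S^\lambda V\neq0$. From now on, $V=\bC^a$ and all diagrams have at most $a$ rows. We set $\lambda_i=0$ for $i>a$.

Let $\omega_j$ be the column of height $j$, and let $s_j(\lambda):=\lambda_j-\lambda_{j+1}$. Diagrams are added row by row, so $\lambda=\sum_js_j(\lambda)\omega_j$. We say that $\lambda$ is \emph{supported on} $J\subset\{1,\dots,a\}$ if $s_j(\lambda)=0$ for $j\notin J$. Finally, $\bar\lambda:=(\lambda_2,\dots,\lambda_a)$.

\subsection{Highest weight vectors}
Let $X=(x_{ij})$ be a generic $a\times e$ matrix with columns $v_1,\dots,v_e$. The polynomials in $X$ which are homogeneous of degree $n$ in each column form the module $(S^nV)^{\otimes e}$, with action $(gF)(X)=F(g^TX)$. The symmetric group $\mathfrak S_e$ permutes the columns, and its invariants form $S^e(S^nV)$.

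\begin{definition}
For $\abs\lambda=en$, let $E_\lambda(e)$ be the space of polynomials $F$, homogeneous of degree $n$ in each column, such that
$$F(uX)=u_{11}^{\lambda_1}\cdots u_{aa}^{\lambda_a}F(X)$$
for all lower triangular $u\in GL_a$. Put $R(e):=\bigoplus_\lambda E_\lambda(e)$.
\end{definition}

Thus $R(e)$ is an integral domain, and $p_\lambda(e,n)=\dim E_\lambda(e)^{\mathfrak S_e}$.

For $I\subset\{1,\dots,e\}$ with $1\leq\abs I\leq a$, let $[I]$ be the minor of $X$ in the first $\abs I$ rows and the columns $I$. These minors are irreducible and pairwise non-proportional. We use two standard facts (see \cite[Chapters 8, 9]{Fu}).
\begin{itemize}
\item $E_\lambda(e)$ is spanned by the products of minors which have $s_j(\lambda)$ factors of size $j$ for each $j$, and use every column exactly $n$ times.
\item The dimension of $E_\lambda(e)$ is the Kostka number $K_{\lambda,(n^e)}$.
\end{itemize}
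If $e\geq a$ and $e$ divides $\abs\lambda$, then $E_\lambda(e)\neq0$. Indeed, one can fill the columns of $\lambda$ successively with $1,\dots,e,1,\dots,e,\dots$ and multiply the corresponding minors.

\begin{lemma}\label{lem:semigroup}
If $p_\mu(e',n)>0$, then $p_{\lambda+\mu}(e+e',n)\geq p_\lambda(e,n)$. If $p_\mu(e,n')>0$, then $p_{\lambda+\mu}(e,n+n')\geq p_\lambda(e,n)$.
\end{lemma}

\begin{proof}
Multiply by a fixed non-zero highest weight vector of weight $\mu$, in the integral domain $S(S^nV)$ or $R(e)^{\mathfrak S_e}$ respectively.
\end{proof}

\section{Classical Foulkes--Howe map}\label{sec:classical}

\subsection{}
The space $\bigoplus_nS^e(S^nV)$ is a graded subalgebra of $\bC[X]$. Its component of degree one is $S^eV$, spanned by the coefficients of $\prod_i\langle z,v_i\rangle$, viewed as a polynomial in $z$. Multiplication gives the equivariant \emph{Foulkes--Howe map}
$$\psi_{e,n}:S^n(S^eV)\longrightarrow S^e(S^nV).$$

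\begin{theorem}[Brion \cite{B1}]\label{thm:brion}
For fixed $e$ and $V$, the map $\psi_{e,n}$ is surjective for all sufficiently large $n$. For such $n$, one has $p_\lambda(n,e)\geq p_\lambda(e,n)$ for every $\lambda$.
\end{theorem}

\section{Diagrams with a long first row}\label{sec:long}

The results of this section are close to the stability theorems of \cite{B1}, \cite{M}. We prove them in the form we need.

\subsection{Tensor powers of a unital vector space}
For a vector space $W=\bC\triv\oplus U$, the expansion underlying the complex tensor power of \cite{EA} is
$$W^{\otimes e}\cong\bigoplus_{k=0}^e\big(U^{\otimes k}\otimes\bC\,Inj(\{1,\dots,k\},\{1,\dots,e\})\big)^{\mathfrak S_k}.$$
It records which tensor factors lie in $U$. Taking $\mathfrak S_e$-invariants gives
\begin{equation}\label{eq:unital}
(W^{\otimes e})^{\mathfrak S_e}\cong\bigoplus_{k=0}^eS^kU.
\end{equation}

Let $W$ be the ring of polynomials on $\bC^{a-1}$, with $\triv=1$ and $U$ the ideal of the origin. Then $\Lambda_e:=(W^{\otimes e})^{\mathfrak S_e}$ is the ring of symmetric polynomials in $e$ vectors $y_1,\dots,y_e\in\bC^{a-1}$. The next lemma is classical.

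\begin{lemma}\label{lem:generators}
The ring $\Lambda_e$ is generated by the power sums $P_h=\sum_ih(y_i)$, $h\in U$. It is also generated by the coefficients of $\prod_i(1+\langle z,y_i\rangle)$.
\end{lemma}

\begin{proof}
Under \eqref{eq:unital}, the element $h_1\cdots h_k\in S^kU$ corresponds to a non-zero multiple of $\sum_\iota\prod_rh_r(y_{\iota(r)})$, where $\iota$ runs over injective maps. This sum differs from $P_{h_1}\cdots P_{h_k}$ by an element of $\bigoplus_{k'<k}S^{k'}U$. The first claim follows by induction on $k$. The second follows from Newton's identities, since the functions $h(y)=\langle z,y\rangle^r$, $r\geq1$, span $U$.
\end{proof}

\subsection{Comparison of multiplicities}
Let $\Lambda_e^0\subset\Lambda_e$ consist of the polynomials invariant under simultaneous translation of all the $y_i$. Denote by $\pi_\mu(e)$ the multiplicity of $S^\mu\bC^{a-1}$ in the $GL_{a-1}$-module $\Lambda_e^0$.

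\begin{proposition}\label{prop:stable}
Let $\abs\lambda=en$.
\begin{enumerate}[label=(\alph*)]
\item $p_\lambda(e,n)\leq\pi_{\bar\lambda}(e)$.
\item If $\abs{\bar\lambda}\leq n$, then both $p_\lambda(e,n)$ and $p_\lambda(n,e)$ are at least $\pi_{\bar\lambda}(e)$.
\item $\pi_\mu(e)\leq\pi_\mu(e+1)$ for all $\mu$ and $e$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $v_i=x_{1i}\cdot(1,y_i)$. A polynomial $F$ of degree $n$ in each column has the form
\begin{equation}\label{eq:dehom}
F(X)=(x_{11}\cdots x_{1e})^nf(y_1,\dots,y_e).
\end{equation}
Adding multiples of the first row of $X$ to the other rows translates the $y_i$. Hence $F\in E_\lambda(e)^{\mathfrak S_e}$ if and only if $f$ lies in $\Lambda_e^0$ and is a highest weight vector of weight $\bar\lambda$. This proves (a).

Conversely, let $f$ be such a highest weight vector. It is homogeneous of degree $\abs{\bar\lambda}\leq n$. By Lemma \ref{lem:generators}, it is a linear combination of products of at most $n$ coefficients of $\prod_i(1+\langle z,y_i\rangle)$. Multiplied by $x_{11}\cdots x_{1e}$, each coefficient, including the constant one, becomes an element of $S^eV$. So \eqref{eq:dehom} defines an element of the image of $\psi_{e,n}$. This image is a submodule of $S^e(S^nV)$ and a quotient of $S^n(S^eV)$, which proves (b).

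Restriction identifies $\Lambda_e^0$ with the ring of symmetric polynomials on the subspace $\sum_iy_i=0$. By averaging and Lemma \ref{lem:generators}, this ring is generated by the restrictions of power sums. Setting $y_{e+1}=0$ therefore defines an equivariant surjection $\Lambda_{e+1}^0\to\Lambda_e^0$, which proves (c).
\end{proof}

\begin{corollary}\label{cor:long}
Let $\abs\lambda=ab=cd$, with $c,d\geq a$. If $\abs{\bar\lambda}\leq\max(c,d)$, then $p_\lambda(a,b)\leq p_\lambda(c,d)$.
\end{corollary}

\begin{proof}
We have $p_\lambda(a,b)\leq\pi_{\bar\lambda}(a)\leq\pi_{\bar\lambda}(\min(c,d))\leq p_\lambda(c,d)$.
\end{proof}

\section{Almost rectangular diagrams}\label{sec:rect}

If $\lambda$ is close to a rectangle with $a$ rows, then the dual of $S^\lambda\bC^{a+1}$ is, up to a power of the determinant, indexed by a diagram with a long first row. The role of the distinguished vector is now played by the linear relation among $a+1$ vectors in $\bC^a$. We normalize this relation to $(1,\dots,1)$.

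\subsection{A summation operator}
Fix integers $j,s\geq0$. Let $\mathcal T$ be the space of polynomials $\tau$ in $a$ vectors of $\bC^a$ which are homogeneous of degree $j$ in each vector, and are multiplied by $\sgn(g)^s$ when the vectors are permuted by $g$. Put
$$\mathcal R\tau(w_0,\dots,w_a):=\sum_{i=0}^a(-1)^{is}\,\tau(w_0,\dots,\widehat{w_i},\dots,w_a).$$
An adjacent transposition of the $w_i$ multiplies $\mathcal R\tau$ by $(-1)^s$.

\begin{lemma}\label{lem:radon}
If $\tau\in\mathcal T$ is non-zero, then $\mathcal R\tau$ does not vanish identically on the subspace $w_0+\dots+w_a=0$.
\end{lemma}

\begin{proof}
Suppose that it does. Expand in the first argument:
$$\tau(x+\epsilon u,x,\dots)=\sum_{m=0}^j\epsilon^m\tau_m(u,x;\dots).$$
Here $\tau_m$ has degree $m$ in $u$, and degree $j$ in each of the last $a-2$ vectors. Let $m$ be minimal with $\tau_m\neq0$.

Assume first that $m<j$. Put $u=w_2+\dots+w_a$, and evaluate $\mathcal R\tau$ at
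$$(-tx-u,\ tx,\ w_2,\dots,w_a).$$
The terms with $i=0,1$ have degree at most $j$ in $t$. For $i\geq2$, the $i$-th term is
$$\pm t^{2j}\tau(x+t^{-1}u,x,w_2,\dots,\widehat{w_i},\dots,w_a).$$
Since $2j-m>j$, the coefficient of $t^{2j-m}$ gives
$$\sum_{i=2}^a\pm\,\tau_m(u,x;w_2,\dots,\widehat{w_i},\dots,w_a)=0.$$
Take the component of degree $m$ in $w_2$. The terms with $i\geq3$ do not contribute, because all their monomials have degree at least $j$ in $w_2$. We obtain $\tau_m(w_2,x;w_3,\dots,w_a)=0$, a contradiction.

Thus $m=j$, which means that $\tau(u+\epsilon^{-1}x,x,\dots)=\tau(u,x,\dots)$. By symmetry, $\tau$ is invariant under adding a multiple of any argument to any other. These operations generate $SL_a$, so $\tau$ is a multiple of $\det^j$, and $j\equiv s\pmod 2$. On our subspace,
$$\det(w_0,\dots,\widehat{w_i},\dots,w_a)=(-1)^i\det(w_1,\dots,w_a).$$
Hence $\mathcal R\tau=(a+1)\tau(w_1,\dots,w_a)$ there, again a contradiction.
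\end{proof}

\subsection{Comparison of multiplicities}

\begin{proposition}\label{prop:rect}
Let $b=(a+1)k$ and $\abs\lambda=ab$. If $b-\lambda_a\leq k$, then
$$p_\lambda(a,b)\leq p_\lambda(a+1,ak).$$
\end{proposition}

\begin{proof}
Put $s=\lambda_a$ and $j=b-s$, so that $0\leq j\leq k$ and
\begin{equation}\label{eq:s}
aj+(a+1)(k-j)=s.
\end{equation}
Every element of $E_\lambda(a)^{\mathfrak S_a}$ has the form $\det^s\cdot\tau$, with $\tau\in\mathcal T\cap E_{\lambda-s\omega_a}(a)$.

For vectors $v_0,\dots,v_a\in\bC^a$, put $\delta_i=(-1)^i\det(v_0,\dots,\widehat{v_i},\dots,v_a)$. Then $\sum_i\delta_iv_i=0$. Define the polynomial
$$\Psi\tau:=(\delta_0\cdots\delta_a)^{k-j}\,\mathcal R\tau(\delta_0v_0,\dots,\delta_av_a).$$
Each $\delta_iv_i$ is linear in every $v_l$, so $\Psi\tau$ has degree $a(k-j)+aj=ak$ in every $v_l$. Applying $u\in GL_a$ to all the $v_l$ multiplies each $\delta_i$ by $\det u$. By \eqref{eq:s}, it follows that $\Psi\tau\in E_\lambda(a+1)$.

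An adjacent transposition of the $v_l$ transposes the corresponding $\delta_l$ and changes the signs of all the $\delta_i$. It therefore multiplies $\Psi\tau$ by $(-1)^{s+aj+(a+1)(k-j)}=1$. So $\Psi\tau$ is symmetric.

If $\sum_iv_i=0$, then all the $\delta_i$ are equal and $\Psi\tau=\delta_0^s\,\mathcal R\tau(v_0,\dots,v_a)$. By Lemma \ref{lem:radon}, the linear map $\Psi$ is injective.
\end{proof}

\section{Growth of plethysm coefficients}\label{sec:growth}

\subsection{Upper bound}

\begin{lemma}\label{lem:upper}
Let $e\geq a$. Then $\Phi_e(\lambda)\geq e^{-e}$ for every $\lambda$. If $\abs\lambda=en$, then $p_\lambda(e,n)\leq e^e\Phi_e(\lambda)$.
\end{lemma}

\begin{proof}
The Kostka number $K_{\lambda,(n^e)}$ counts Gelfand--Tsetlin patterns with top row $(\lambda_1,\dots,\lambda_e)$ and prescribed row sums. For $1\leq r<e$, the $i$-th entry of the row of length $e-r$ lies between $\lambda_{i+r}$ and $\lambda_i$. It thus takes at most $1+\lambda_i-\lambda_{i+r}$ values.

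In each row, one entry is determined by the others; choose it so that this bound is largest. The chosen bound is at least
$$1+\max_{l<e}s_l(\lambda)\geq(1+\lambda_1-\lambda_e)/e.$$
The product of the remaining bounds is therefore at most $e^{e-1}\Phi_e(\lambda)$. This product is at least $1$, and it is at least $K_{\lambda,(n^e)}$ when $\abs\lambda=en$.
\end{proof}

\begin{lemma}\label{lem:ratio}
For $e>a$,
$$\frac{\Phi_e(\lambda)}{\Phi_a(\lambda)}\geq\frac12(1+\lambda_2)^{e-a-1}\min(1+\lambda_2,\ 1+\lambda_1-\lambda_a).$$
\end{lemma}

\begin{proof}
Put $z=1+\lambda_1-\lambda_a$. By definition, the ratio equals
$$\prod_{i=2}^a(1+\lambda_i)^{e-a-1}\cdot\prod_{i=2}^a\frac{(1+\lambda_i)z}{1+\lambda_1}.$$
Every factor is at least $1$, since $(1+\lambda_a)z\geq1+\lambda_1$. Moreover $1+\lambda_1\leq(1+\lambda_2)+z$, so the factor with $i=2$ in the second product is at least $\frac12\min(1+\lambda_2,z)$.
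\end{proof}

\subsection{Fields of ratios}
For the rest of this section, fix $e>a$ and write $E_\lambda$ for $E_\lambda(e)$.

\begin{definition}
Let $J\subset\{1,\dots,a\}$ be non-empty. Let $L_J$ be the field of fractions $A/B$, where $A,B\in E_\nu$ for some $\nu$ supported on $J$, and $B\neq0$. Let $Z_J$ be the kernel of the action of $\mathfrak S_e$ on $L_J$.
\end{definition}

Call a Laurent monomial in the minors $[I]$, $\abs I\in J$, \emph{neutral} if it has degree zero in each column of $X$, and degree zero in the minors of each size. Every neutral monomial lies in $L_J$. To see this, multiply it by a large power of $\prod_{\abs I\in J}[I]$, which is an element of $R(e)$.

Denote by $N_J$ the number of pairs $1\leq i<j\leq e$ such that $i\leq l<j$ for some $l\in J$.

\begin{lemma}\label{lem:trdeg}
The transcendence degree of $L_J$ is at least $N_J-(e-1)$.
\end{lemma}

\begin{proof}
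The ratios $[I]/[I']$ with $\abs I=\abs{I'}\in J$ generate the function field of the variety of flags of type $J$ in $\bC^e$. This variety has dimension $N_J$. The multidegrees of these ratios in the columns of $X$ lie in the root lattice of type $A_{e-1}$. Choose $e-1$ of the ratios whose multidegrees are the simple roots. Together with the neutral monomials, they generate the function field.
\end{proof}

\begin{lemma}\label{lem:kernel}
\mbox{}
\begin{enumerate}[label=(\alph*)]
\item If $\abs J\geq2$, then $Z_J$ is trivial.
\item Let $J=\{j\}$, with $2\leq j\leq e-2$. Then $Z_J$ is trivial if $e\geq5$. If $e=4$, it is contained in the Klein four-group $\mathcal K\subset\mathfrak S_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\in Z_J$. By unique factorization, $g$ permutes the index sets in the numerator of any reduced neutral monomial. Below, juxtaposition denotes disjoint union.

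(a) Let $i<j$ be elements of $J$. Write an arbitrary $i$-set as $I\alpha$. Choose $\beta\notin I\alpha$, and a $(j-1)$-set $I'$ avoiding $\alpha$ and $\beta$. The monomial
$$\frac{[I\alpha][I'\beta]}{[I\beta][I'\alpha]}$$
is neutral, so $g$ fixes $I\alpha$. Thus $g$ fixes all $i$-sets, and $g=1$.

(b) Let $\abs I=j-2$, and let $\alpha,\beta,\gamma,\delta$ be distinct indices outside $I$. The monomial
$$\frac{[I\alpha\beta][I\gamma\delta]}{[I\alpha\gamma][I\beta\delta]}$$
is neutral, so $g$ preserves the pair $\{I\alpha\beta,I\gamma\delta\}$. For $e=4$, this says that $g\in\mathcal K$. In general, taking intersections and unions shows that $g$ fixes all $(j-2)$-sets and all $(j+2)$-sets. For $e\geq5$, at least one of these two sizes lies strictly between $0$ and $e$, so $g=1$.
\end{proof}

\subsection{Lower bound}
Put $Q:=e\cdot e!$. Call a diagram $\nu$ \emph{divisible} if $Q$ divides every $s_j(\nu)$. The \emph{norm} of an element of $R(e)$ is the product of its $e!$ images under $\mathfrak S_e$. For $1\leq j\leq a$, let $D_j\in E_{Q\omega_j}^{\mathfrak S_e}$ be the norm of a non-zero element of $E_{e\omega_j}$.

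Every $\theta\in L_J$ can be written as $A/B$, where $B$ is $\mathfrak S_e$-invariant and the common weight of $A,B$ is divisible and supported on $J$. Indeed, one may replace any denominator by the $Q$-th power of its norm. We always write elements of $L_J$ in this way. If $\theta$ is invariant, then so is $A$.

\begin{lemma}\label{lem:divisible}
There exists $\varepsilon_0>0$ such that $\dim E_\nu^{\mathfrak S_e}\geq\varepsilon_0\Phi_e(\nu)$ for all divisible $\nu$.
\end{lemma}

\begin{proof}
For each non-empty $J$, fix a transcendence basis of $L_J^{\mathfrak S_e}$ and write its elements as fractions. Let $G\geq1$ be an integer bounding all the numbers $s_l$ of the finitely many weights involved. Put $N=\binom e2$.

For $1\leq i<j\leq e$, let $\sigma_{ij}=\max_{i\leq l<j}s_l(\nu)$. List these numbers in decreasing order, as $\sigma_1\geq\dots\geq\sigma_N$. For each $r\geq e$ with $\sigma_r>0$, put
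$$J_r=\{l:s_l(\nu)\geq\sigma_r\}.$$
Then $N_{J_r}\geq r$. By Lemma \ref{lem:trdeg}, the basis fixed for $J_r$ has at least $r-e+1$ elements. We can therefore choose, successively in $r$, an element $A_r/B_r$ of that basis, so that all the chosen elements are algebraically independent.

Put $m_r=\lfloor\sigma_r/(GN)\rfloor$. The products
$$\prod_rA_r^{k_r}B_r^{m_r-k_r},\qquad0\leq k_r\leq m_r,$$
are invariant and linearly independent. They have a common divisible weight $\nu'$. The $r$-th factor contributes to $s_l(\nu')$ only if $l\in J_r$, and then contributes at most $Gm_r\leq s_l(\nu)/N$. Hence $s_l(\nu')\leq s_l(\nu)$ for all $l$. Multiplying by a fixed monomial in the $D_l$, we obtain
$$\dim E_\nu^{\mathfrak S_e}\geq\prod_{r=e}^N(1+m_r)\geq(GN)^{-N}\prod_{r=e}^N(1+\sigma_r).$$
Finally, $1+\nu_i-\nu_j\leq e(1+\sigma_{ij})$, and $\sigma_r\leq\nu_1=\nu_1-\nu_e$ for all $r$. So the last product is at least $e^{-N}\Phi_e(\nu)$.
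\end{proof}

\begin{proposition}\label{prop:lower}
Let $J$ be non-empty, and suppose that $E_\rho^{Z_J}\neq0$. There exist $C_1,\varepsilon_1>0$ such that
$$\dim E_\lambda^{\mathfrak S_e}\geq\varepsilon_1\Phi_e(\lambda)$$
whenever $\lambda-\rho$ is a divisible diagram and $s_j(\lambda)\geq C_1$ for all $j\in J$.
\end{proposition}

\begin{proof}
Take a non-zero $F\in E_\rho^{Z_J}$. The cosets $g\in\mathfrak S_e/Z_J$ define distinct embeddings of $L_J$ into the fraction field of $R(e)$. By Dedekind's lemma on the independence of characters, there exists $\theta=A/B\in L_J$ with $\sum_gg(\theta)g(F)\neq0$. Since $B$ is invariant,
$$F':=\sum_{g\in\mathfrak S_e/Z_J}g(AF)$$
is a non-zero invariant. Its weight is $\rho'=\rho+\nu_0$, where $\nu_0$ is divisible and supported on $J$.

Take $C_1=1+\max_js_j(\rho')$. Then $\nu=\lambda-\rho'$ is a divisible diagram, and multiplication by $F'$ embeds $E_\nu^{\mathfrak S_e}$ in $E_\lambda^{\mathfrak S_e}$. Comparing factors gives $\Phi_e(\lambda)\leq(1+\rho'_1)^{\binom e2}\Phi_e(\nu)$. The claim now follows from Lemma \ref{lem:divisible}.
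\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:growth}]
The upper bound is Lemma \ref{lem:upper}. Let $\lambda$ satisfy none of (i)--(iii), for a constant $C$ to be chosen.

Since $\lambda_2\geq C$, there exists $j\geq2$ with $s_j(\lambda)\geq C/a$. If $j\leq e-2$, put $J=\{j\}$. Otherwise $j=a=e-1$. Then $\lambda_1-\lambda_a\geq C$, so there exists $i<a$ with $s_i(\lambda)\geq C/a$, and we put $J=\{i,j\}$.

Suppose that $(e,J)\neq(4,\{2\})$. Then $Z_J$ is trivial by Lemma \ref{lem:kernel}. Define $\rho$ by letting $s_l(\rho)$ be the remainder of $s_l(\lambda)$ modulo $Q$. Since $e$ divides $\abs\rho$, we have $E_\rho\neq0$.

Suppose now that $(e,J)=(4,\{2\})$, so that $Z_J\subset\mathcal K$. For $l=1,3$, put $r_l=s_l(\lambda)$ if $s_l(\lambda)<2Q$. Otherwise, let $r_l$ be the representative of $s_l(\lambda)$ modulo $Q$ in the interval $[Q,2Q)$. The sum $r_1+r_3$ is even because $\abs\lambda$ is even, and it differs from $2$ because (iii) fails.

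Lemma \ref{lem:four}(a) gives a diagram $\rho$, depending only on $r_1,r_3$, with $s_1(\rho)=r_1$, $s_3(\rho)=r_3$ and $E_\rho^{\mathcal K}\neq0$. Both $\abs\rho$ and $\abs\lambda$ are divisible by $4$, so $s_2(\rho)\equiv s_2(\lambda)\pmod 2$. The product $[12][34]$ is $\mathcal K$-invariant of weight $2\omega_2$. Multiplying by a power of it with exponent less than $Q$, we may assume that $s_2(\rho)\equiv s_2(\lambda)\pmod Q$.

In both cases, $(J,\rho)$ belongs to a finite set which depends only on $a$ and $e$. If $C$ is large enough, then $\lambda-\rho$ is a divisible diagram and Proposition \ref{prop:lower} applies. Take for $\varepsilon$ the least of the finitely many constants $\varepsilon_1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We distinguish two cases, according to the size of $\min(c,d)$.

\subsection{Case of a bounded factor}

\begin{proposition}\label{prop:bounded}
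Fix $e\geq a$. For all sufficiently large $n$, if $\abs\lambda=ab=en$, then
$$p_\lambda(a,b)\leq p_\lambda(e,n)\leq p_\lambda(n,e).$$
\end{proposition}

\begin{proof}
The second inequality is Theorem \ref{thm:brion}. The first is trivial for $e=a$, so let $e>a$. Take $C,\varepsilon$ from Theorem \ref{thm:growth}, put $C'=\max(C,2a^a/\varepsilon)$, and let $n\geq aC'$.
\begin{itemize}[leftmargin=*]
\item If $\lambda_2<C'$, then $\abs{\bar\lambda}\leq n$, and Corollary \ref{cor:long} applies.
\item Suppose that $e=a+1$ and $\lambda_1-\lambda_a<C'$. Since $a$ and $a+1$ are coprime, $b=(a+1)k$ and $n=ak$ for an integer $k\geq C'$. As $b\leq\lambda_1$, we have $b-\lambda_a\leq k$, and Proposition \ref{prop:rect} applies.
\item If $e=4$ and $\lambda_1-\lambda_2+\lambda_3=2$, then $p_\lambda(a,b)=0$ by Lemma \ref{lem:four}(b).
\end{itemize}
In all other cases, the lower bound of Theorem \ref{thm:growth} holds, and Lemma \ref{lem:ratio} gives $\Phi_e(\lambda)\geq\frac12C'\Phi_a(\lambda)$. By Lemma \ref{lem:upper},
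$$p_\lambda(e,n)\geq\varepsilon\Phi_e(\lambda)\geq a^a\Phi_a(\lambda)\geq p_\lambda(a,b).\qedhere$$
\end{proof}

\subsection{Case of two large factors}
The constants in Theorem \ref{thm:growth} depend on $e$. We reduce to finitely many values of $e$ by removing rectangles from $\lambda$, a device used in \cite{IP}, \cite{BIP}. Fix a multiple $m_0$ of $a!$ with $m_0\geq2a^2+a+2$.

\begin{proposition}\label{prop:large}
There exists $n_1$ with the following property. If $m_0\leq m\leq n$, $n\geq n_1$ and $\abs\lambda=ab=mn$, then both $p_\lambda(m,n)$ and $p_\lambda(n,m)$ are at least $p_\lambda(a,b)$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor:long}, we may assume that $\abs{\bar\lambda}>n$, so that $\lambda_2\geq n/a$.

For $1\leq j\leq a$, let $\xi_j=(m_0n/j)\,\omega_j$, a rectangle of size $m_0n$. Starting from $\lambda$, subtract $\xi_j$ whenever the current diagram satisfies $js_j\geq2m_0n$. Let $\lambda'$ be the final diagram, and write $\abs{\lambda'}=en$.

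We have $js_j(\lambda')<2m_0n$ for all $j$. If $\xi_j$ was subtracted at least once, then also $js_j(\lambda')\geq m_0n$. It follows that
$$m_0\leq e<2am_0,\qquad\lambda'_2\geq n/a.$$
For the last inequality, note that $\lambda'_2=\lambda_2$ if no $\xi_j$ with $j\geq2$ was subtracted.

Only finitely many values of $e$ occur, and for them the cases (ii) and (iii) of Theorem \ref{thm:growth} do not arise. For large $n$, that theorem gives $p_{\xi_j}(m_0,n)>0$ for $j\geq2$; the same is clear for $j=1$. Together with Lemmas \ref{lem:upper} and \ref{lem:ratio}, it also gives
$$p_{\lambda'}(e,n)\geq\varepsilon'n^{2a^2+1},$$
where $\varepsilon'>0$ depends only on $a$. By Theorem \ref{thm:brion}, for large $n$ the same inequalities hold for $p_{\xi_j}(n,m_0)$ and $p_{\lambda'}(n,e)$.

Adding the rectangles back with Lemma \ref{lem:semigroup}, we find that both $p_\lambda(m,n)$ and $p_\lambda(n,m)$ are at least $\varepsilon'n^{2a^2+1}$. On the other hand, $\lambda_1\leq n^2$, so Lemma \ref{lem:upper} gives
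$$p_\lambda(a,b)\leq a^a(1+n^2)^{a^2}.$$
This is smaller once $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $m=\min(c,d)$ and $n=\max(c,d)$, so that $n\geq\sqrt{ab}$. Choose $b_0$ so that $\sqrt{ab_0}$ exceeds $n_1$, and also exceeds the thresholds of Proposition \ref{prop:bounded} for the finitely many $e$ with $a\leq e<m_0$.

Let $b\geq b_0$. Apply Proposition \ref{prop:bounded} if $m<m_0$, and Proposition \ref{prop:large} otherwise. In both cases $p_\lambda(a,b)\leq p_\lambda(c,d)$ for every $\lambda$ with at most $a$ rows. No other diagram occurs in $S^a(S^bV)$, for any $V$, so the theorem follows by complete reducibility.
\end{proof}

\appendix
\section{The case $e=4$}\label{app:four}

\subsection{}
Here $a\in\{2,3\}$, and $\mathcal K\subset\mathfrak S_4$ is the Klein four-group. Note that $\lambda_1-\lambda_2+\lambda_3=s_1(\lambda)+s_3(\lambda)$.

\begin{lemma}\label{lem:four}
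\mbox{}
\begin{enumerate}[label=(\alph*)]
\item Let $r_1,r_3\geq0$, with $r_3=0$ if $a=2$. If $r_1+r_3$ is even and different from $2$, then there exists $\rho$ with $s_1(\rho)=r_1$, $s_3(\rho)=r_3$ and $E_\rho(4)^{\mathcal K}\neq0$.
\item If $\abs\lambda=ab$ is divisible by $4$ and $s_1(\lambda)+s_3(\lambda)=2$, then $p_\lambda(a,b)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Consider the following elements of $R(4)$, of which only the first is needed if $a=2$:
$$[12][3][4],\qquad[123][4],\qquad[123][124][34].$$
Their weights have $(s_1,s_3)=(2,0)$, $(1,1)$ and $(0,2)$ respectively. None of them is fixed by $(12)(34)$, so each of the three weight spaces contains a non-trivial character of $\mathcal K$. Since $\mathfrak S_4$ permutes the non-trivial characters transitively, each space contains all three of them.

The pair $(r_1,r_3)$ is a sum of $r$ pairs from this list, where $r\neq1$. For $r\neq1$, one can choose $r$ non-trivial characters of $\mathcal K$ with trivial product. The product of corresponding eigenvectors is the required invariant.

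(b) Write $s_l=s_l(\lambda)$. If $a=2$, then $\lambda=(s_2+2,s_2)$ with $s_2$ odd. Such a diagram does not occur in $S^2(S^bV)$.

Let $a=3$, so that $4$ divides $b$. Divide the elements of $E_\lambda(3)$ by $\det^{s_3}$. For $s_3=0,1,2$ respectively, we find that $p_\lambda(3,b)$ is the multiplicity of the $SL_2$-module $S^{s_1}\bC^2$ in
$$S^3(S^b\bC^2),\qquad{\textstyle\bigwedge^3}(S^{b-1}\bC^2)\cong S^3(S^{b-3}\bC^2),\qquad S^3(S^{b-2}\bC^2).$$
By Hermite reciprocity, this is the dimension of the space of covariants of a binary cubic with (degree, order) equal to $(b,2)$, $(b-3,1)$ or $(b-2,0)$.

The algebra of these covariants has generators of types $(1,3)$, $(2,2)$, $(3,3)$ and $(4,0)$; see \cite[Chapter 2]{O}. So covariants of order $2$ have degree congruent to $2$ modulo $4$, there are none of order $1$, and invariants have degree divisible by $4$. All three spaces are therefore zero.
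\end{proof}

\end{document}
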